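# The Decidability Boundary for Equivalence of Nested Conjunctive Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle the equivalence problem for conjunctive queries that return nested collections. Since the work of Levy and Suciu (1997), decision procedures for it have assumed that no inner collection is empty. We remove this assumption and classify all output types built from tuples, sets, bags and normalized bags: equivalence is decidable if and only if no collection type occurs inside a set type. In particular, it is undecidable for Levy and Suciu's language COQL, already for sets of sets, one binary input relation, and one of the two queries fixed. On the decidable side we obtain a coNEXPTIME algorithm, which also allows unions and, in bags, negated conjunctive subqueries. As a consequence, equivalence of select-project-join-union queries with outer equijoins is decidable under bag semantics.

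## 1 Introduction

Query answers are often nested. A document returned by a web service may hold a collection of departments, each with a collection of employees. Such collections are typically unordered, they may or may not retain duplicates, and they may be empty. A system that rewrites the underlying query must preserve its answer on every database.

This paper concerns the corresponding *equivalence problem*. For flat conjunctive queries it is decidable under set semantics [3], bag semantics [4], and combinations of the two [5,6,7]. Levy and Suciu [14] introduced COQL, a conjunctive language for nested sets, and proved that containment and a relation called weak equivalence are decidable for it. Their results on equivalence itself apply only when answers contain no empty sets. Dong, Halevy and Tatarinov [10] studied containment for nested XML queries. DeHaan [9] proved that equivalence is NP-complete for conjunctive queries that nest sets, bags and normalized bags, again without empty inner collections.

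Undecidability was known for other languages. Van den Bussche, Van Gucht and Vansummeren [16] established it for the positive-existential nested relational calculus, which has union. Pichler and Skritek [15] established it for extensions of well-designed SPARQL with projection, where an optional match plays a role similar to that of a possibly empty collection. As far as we know, the problem remained open for COQL, and for nested bags that may be empty.

**Contributions.** First, we prove that equivalence of COQL queries is undecidable. The proof applies to every output type in which a collection occurs inside a set. Second, we prove that equivalence is decidable for *all other* output types, at any nesting depth and for a larger query language. This is the main technical part. Although equal members of two bags can come from unrelated parts of the database, we show that equivalent queries always allow a matching of their members in which partners use the same database elements. Third, we derive a decision procedure for outer joins under bag semantics.

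The lower bound adapts the classical encoding of semigroups by dependencies [1]. The upper bound duplicates database elements and regards multiplicities as polynomials. This device is standard for flat queries [4,5,6]. Bojańczyk and Klin [2] use polynomial multiplicities for nested multisets, with inputs restricted to trees of bounded height. Reducing equivalence to a local test is in the spirit of Cohen, Nutt and Sagiv's treatment of flat aggregate queries [8].

**Structure of the paper.** Section 2 defines the queries and states the classification. Section 3 proves the lower bound. Section 4 presents the algorithm, its correctness and its complexity. Section 5 treats outer joins. Appendix A shows that grouping by set-valued attributes leads to undecidability even without empty sets.

## 2 Nested Queries

We first fix notation for databases and nested values. We then define the query language and state our main theorem.

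### 2.1 Preliminaries

Fix a countably infinite set of *atoms*. A *database* is a finite relational structure $A$ whose domain, also written $A$, is a nonempty set of atoms. Atoms may be used as constants, and then denote themselves.

A *pp-formula* is an existentially quantified conjunction of relational facts $R(\bar x)$ and equalities, whose arguments are variables or constants. A *condition* is a Boolean combination of pp-formulas.

*Types* are given by
$$\tau ::= \mathsf D \mid [\tau_1,\dots,\tau_k] \mid \mathsf{set}(\tau) \mid \mathsf{bag}(\tau) \mid \mathsf{nbag}(\tau) \qquad (k\ge 0).$$
Their values are, respectively, atoms, tuples, finite sets, finite multisets, and *normalized bags*. A normalized bag is a finite multiset that is empty or whose multiplicities have greatest common divisor $1$. It records relative frequencies, as needed for averages [9]. The last three forms are the *collection types*.

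### 2.2 Syntax and Semantics

**Definition 1.** *Terms* are defined inductively.

- A variable or constant is a term of type $\mathsf D$.
- A tuple of terms is a term of the corresponding tuple type.
- Let $\kappa\in\{\mathsf{set},\mathsf{bag},\mathsf{nbag}\}$ and let $t_1,\dots,t_m$ have type $\tau$, with $m\geq0$. Then
$$\kappa(\,t_1 \mid \bar y_1:\varphi_1\;;\;\dots\;;\;t_m\mid \bar y_m:\varphi_m\,)$$
is a term of type $\kappa(\tau)$. Its $i$-th *branch* binds the variables $\bar y_i$ in $t_i$ and $\varphi_i$. Each $\varphi_i$ is a condition if $\kappa=\mathsf{bag}$, and a pp-formula otherwise.

A *query* is a term without free variables. We omit empty lists $\bar y_i$.

Let $A$ contain the constants of a query $t$. The value $t(A)$ is the evident one for constants and tuples. For a collection term, a *match* is a pair $o=(i,\bar b)$, where $\bar b$ is a tuple over $A$ such that $A\models\varphi_i[\bar b/\bar y_i]$. We write $t_o$ for the query $t_i[\bar b/\bar y_i]$. Form the multiset containing one copy of $t_o(A)$ for each match $o$. Then $t(A)$ is

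- this multiset, if $\kappa=\mathsf{bag}$;
- its underlying set, if $\kappa=\mathsf{set}$;
- this multiset with all multiplicities divided by their greatest common divisor, if $\kappa=\mathsf{nbag}$.

Two queries are *equivalent*, written $Q\equiv Q'$, if they have the same value on every database containing their constants.

A query is *conjunctive* if each collection term has one branch and each condition is a pp-formula. A conjunctive query is *safe* if every variable bound in a branch occurs in a relational fact of that branch's condition. Safe conjunctive queries whose only collections are sets are nested select-from-where expressions with atomic equality tests, so they belong to COQL.

**Example 2.** Consider relations $\mathit{Dept}(d)$ and $\mathit{Emp}(e,d,s)$. The query
$$\mathsf{set}\big(\mathsf{set}(s\mid s:\exists e\,\mathit{Emp}(e,d,s))\mid d:\mathit{Dept}(d)\big)$$
returns the sets of salaries paid by departments. The query
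$$\mathsf{bag}\big(\mathsf{nbag}(s\mid e,s:\mathit{Emp}(e,d,s))\mid d:\mathit{Dept}(d)\big)$$
returns one salary distribution per department. In both, a department without employees contributes an empty collection.

### 2.3 The Classification

**Definition 3.** A type is *tame* if, in each of its subexpressions $\mathsf{set}(\tau)$, the type $\tau$ contains no collection type.

In Example 2, only the second query has a tame type.

**Theorem 4.** *Let $\tau$ be a type.*

1. *If $\tau$ is not tame, there is a safe conjunctive query $Q_0$ of type $\tau$, over one binary relation, such that it is undecidable whether a given safe conjunctive query over that relation is equivalent to $Q_0$. For $\tau=\mathsf{set}(\mathsf{set}(\mathsf D))$, this holds for COQL queries without constants.*
2. *If $\tau$ is tame, equivalence of queries of type $\tau$ is decidable. It is in coNEXPTIME, even when $\tau$ and the schema are part of the input.*

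The two statements are proved in Sections 3 and 4, respectively.

## 3 Collections inside Sets

We reduce from the word problem for finite semigroups. We first express it by dependencies on graphs, and then turn a violated dependency into an empty inner collection.

### 3.1 From Semigroups to Dependencies

A *quasi-identity* is a universally quantified implication
$$H:\qquad \bigwedge_{(i,j,k)\in I} x_ix_j=x_k\ \longrightarrow\ x_u=x_v,$$
where $I$ is finite and every variable occurs in a premise. Any implication between finitely many word equations can be put in this form by introducing variables for products.

**Theorem 5 (Gurevich [12]).** *It is undecidable whether a quasi-identity holds in all finite semigroups.*

A *dependency* is a sentence $\forall\bar x\,(\alpha\to\beta)$, where $\alpha$ and $\beta$ are pp-formulas without constants or equalities and all of $\bar x$ occur in $\alpha$. Over a ternary relation $T$, consider the dependencies
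$$\begin{aligned}
\sigma_1:\quad& T(x,y,z)\wedge T(p,x,q)\wedge T(q,y,r)\to T(p,z,r),\\
\sigma_2:\quad& T(x,y,z)\wedge T(p,z,r)\to\exists q\,\big(T(p,x,q)\wedge T(q,y,r)\big),\\
\sigma_H:\quad& \textstyle\bigwedge_{(i,j,k)\in I}T(x_i,x_j,x_k)\wedge T(p,x_u,q)\to T(p,x_v,q).
\end{aligned}$$

**Lemma 6.** *$H$ holds in all finite semigroups if and only if every finite model of $\sigma_1$ and $\sigma_2$ satisfies $\sigma_H$.*

*Proof.* Suppose that $H$ holds in all finite semigroups. In a finite model of $\sigma_1,\sigma_2$, put $\rho_x=\{(p,q)\mid T(p,x,q)\}$. The two dependencies say that $T(x,y,z)$ implies $\rho_x\rho_y=\rho_z$, where the product is composition of relations. The binary relations on a finite set form a finite semigroup. Hence any assignment satisfying the premise of $\sigma_H$ has $\rho_{x_u}=\rho_{x_v}$, which gives the conclusion of $\sigma_H$.

Conversely, suppose that $H$ fails in a finite semigroup. Adjoin an identity $1$, and let $T$ be the multiplication table. Associativity gives $\sigma_1$ and $\sigma_2$. The assignment falsifying $H$, together with $p=1$ and $q=x_u$, falsifies $\sigma_H$. ∎

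To pass to a binary relation $E$, define
$$T^*(x_1,x_2,x_3)=\exists g_0g_1g_2g_3\ \bigwedge_{i=1}^3\big(E(g_{i-1},g_i)\wedge E(g_0,x_i)\wedge E(g_i,x_i)\big).$$
Let $\sigma^*$ be the result of replacing $T$ by $T^*$ in $\sigma$. A *loop* is a vertex $\ell$ with $E(\ell,\ell)$.

**Lemma 7.** *$H$ holds in all finite semigroups if and only if every finite directed graph that has a loop and satisfies $\sigma_1^*,\sigma_2^*$ also satisfies $\sigma_H^*$.*

*Proof.* For the forward direction, apply Lemma 6 to the relation defined by $T^*$.

For the converse, suppose that $H$ fails, and take a finite relation $T$ satisfying $\sigma_1,\sigma_2$ but not $\sigma_H$. For each triple $(a_1,a_2,a_3)\in T$, create a path $g_0\to g_1\to g_2\to g_3$ on new vertices, with edges $g_0\to a_i$ and $g_i\to a_i$ for $i=1,2,3$. Add a new loop $\ell$ with no other edges.

We claim that $T^*$ defines $T\cup\{(\ell,\ell,\ell)\}$ in this graph. All these triples satisfy $T^*$. Since the formula is connected, a satisfying assignment that uses $\ell$ uses only $\ell$. In any other satisfying assignment, the four quantified variables have outgoing edges, so they are mapped to new path vertices. They must therefore traverse one of the paths, in order. The only common out-neighbour of its vertices $g_0$ and $g_i$ is $a_i$, which proves the claim.

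The premises of $\sigma_1$ and $\sigma_2$ are connected, so adding $(\ell,\ell,\ell)$ preserves both dependencies. The violation of $\sigma_H$ persists. ∎

### 3.2 From Dependencies to Queries

Let $\Sigma$ consist of dependencies $\forall \bar x_j(\alpha_j\to\beta_j)$ over $E$, for $1\le j\le m$, with pairwise disjoint variables. With a new variable $y$, define the COQL query
$$Q_\Sigma=\mathsf{set}\Big(\mathsf{set}\big(y\mid \textstyle\bigwedge_j\beta_j\big)\ \Big|\ y,\bar x_1,\dots,\bar x_m:\ E(y,y)\wedge\bigwedge_j\alpha_j\Big).$$

**Lemma 8.** *Let $L$ be the set of loops of a graph $A$. Then*
$$Q_\Sigma(A)=\begin{cases}
\emptyset&\text{if }L=\emptyset,\\
\{\{\ell\}\mid\ell\in L\}&\text{if }L\ne\emptyset\text{ and }A\models\Sigma,\\
\{\{\ell\}\mid\ell\in L\}\cup\{\emptyset\}&\text{if }L\neq\emptyset\text{ and }A\not\models\Sigma.
\end{cases}$$

*Proof.* If $L=\emptyset$, there is no match. Otherwise every member of the answer is $\emptyset$ or $\{\ell\}$ with $\ell\in L$. Each $\{\ell\}$ occurs, by mapping all variables to $\ell$. If $\emptyset$ occurs, some dependency is violated. Conversely, a violation of one dependency extends to a match by mapping all remaining variables to a loop, and this match contributes $\emptyset$. ∎

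*Proof (of Theorem 4, statement 1).* Let $\Sigma_0=\{\sigma_1^*,\sigma_2^*\}$ and $\Sigma_H=\Sigma_0\cup\{\sigma_H^*\}$. By Lemmas 7 and 8, $Q_{\Sigma_0}\equiv Q_{\Sigma_H}$ if and only if $H$ holds in all finite semigroups. Together with Theorem 5, this proves the statement for $\mathsf{set}(\mathsf{set}(\mathsf D))$, with $Q_0=Q_{\Sigma_0}$.

Now let $\tau$ be any type that is not tame. Its syntax tree has a set node, and below it a collection node $\kappa(\rho)$, with only tuple nodes in between. Using one constant, tuples and singleton collections, we obtain for every type $\rho'$ a query $d_{\rho'}$ whose value does not depend on the database.

In $Q_\Sigma$, replace the inner set by $\kappa(d_\rho\mid\bigwedge_j\beta_j)$. Complete the result to a query of type $\tau$ by filling all other tuple components with queries $d_{\rho'}$, and by using singletons for the collections above the set node. By the proof of Lemma 8, the new query takes three distinct values in the three cases of that lemma, and these values do not depend on $\Sigma$. The same reduction therefore applies. ∎

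Inequivalence is recursively enumerable, by trying all databases. Theorem 4 thus has the following consequence.

**Corollary 9.** *Equivalence of COQL queries has no sound and complete recursively enumerable proof system. No computable function of two inequivalent COQL queries bounds the size of a smallest database separating them.*

## 4 Deciding Equivalence for Tame Types

In this section all types are tame. We define a relation called local agreement, prove that it characterizes equivalence, and show that it can be tested on databases of bounded size.

### 4.1 Local Agreement

We need one construction for sets and one for normalized bags.

If a query $t$ has a tame set type, its members can be identified with flat tuples of atoms. Its value is then defined by
$$\mu_t(\bar z)=\bigvee_i\exists\bar y_i\,(\varphi_i\wedge\bar z=t_i),$$
which is a disjunction of pp-formulas.

Let $t,t'$ be queries of type $\mathsf{nbag}(\tau)$, with disjoint bound variables. Let $t\otimes t'$ be the query of type $\mathsf{bag}(\tau)$ with a branch $t_i\mid\bar y_i,\bar y'_j:\varphi_i\wedge\varphi'_j$ for every pair $i,j$. If $M,M'$ are the multisets produced by $t,t'$ before normalization, then $t\otimes t'$ produces $|M'|\cdot M$ and $t'\otimes t$ produces $|M|\cdot M'$. Consequently,
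$$t(A)=t'(A)\iff
\begin{cases}\text{both or neither of }t,t'\text{ have a match in }A,\text{ and}\\ (t\otimes t')(A)=(t'\otimes t)(A).\end{cases}\tag{1}$$

All inductions below are on types, with $\mathsf{bag}(\tau)$ treated before $\mathsf{nbag}(\tau)$. Matches are defined in infinite structures exactly as in finite ones.

**Definition 10.** Let $A$ be a possibly infinite structure. Let $t,t'$ be queries of the same type whose constants lie in a finite set $P\subseteq A$. *Local agreement*, written $t\approx_{A,P}t'$, means the following.

- *Atoms:* $t$ and $t'$ are the same constant.
- *Tuples:* corresponding components are related by $\approx_{A,P}$.
- *Sets:* $\mu_t$ and $\mu_{t'}$ define the same relation on $A$.
- *Bags:* call the set of entries of $\bar b$ outside $P$ the *support* of the match $(i,\bar b)$. Let $M_S(t)$ be the finite set of matches of $t$ with support exactly $S$. For every finite $S\subseteq A\setminus P$, there is a bijection $f:M_S(t)\to M_S(t')$ such that
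$$t_o\approx_{A,P\cup S}t'_{f(o)}\quad\text{for all }o\in M_S(t).$$
- *Normalized bags:* both or neither of $t,t'$ have a match, and $t\otimes t'\approx_{A,P}t'\otimes t$.

The bijections may depend on the database. This is necessary even for conjunctive queries.

**Example 11.** Write $\langle\varphi\rangle$ for the Boolean flag $\mathsf{set}([\,]\mid\varphi)$, and $R_{12}(y)$ for $R_1(y)\wedge R_2(y)$. Let
$$\begin{aligned}
Q&=\mathsf{bag}\big([\langle R_{12}(x)\wedge R_1(y)\rangle,\langle R_2(x)\wedge R_{12}(y)\rangle]\mid x,y:V(x)\wedge V(y)\big),\\
Q'&=\mathsf{bag}\big([\langle R_{12}(x)\wedge R_1(y)\rangle,\langle R_{12}(x)\wedge R_2(y)\rangle]\mid x,y:V(x)\wedge V(y)\big).
\end{aligned}$$
Let $r_1,r_2,r_{12}$ count the elements of $V$ in the respective relations. Each query has $|V|^2$ matches. Among them, $r_{12}r_1$ raise the first flag, $r_{12}r_2$ raise the second, and $r_{12}^2$ raise both. Thus $Q\equiv Q'$.

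Now take a two-element support $\{a,b\}\subseteq V$ with $R_{12}(a)$. If $b$ lies in $R_1$ only, the bijection must fix $(a,b)$ and $(b,a)$. If $b$ lies in $R_2$ only, it must exchange them.

On a single database, local agreement is stronger than equality of values. Over all databases, the two coincide.

**Theorem 12.** *Let $Q,Q'$ be queries of the same tame type, and let $C$ be their set of constants. Then $Q\equiv Q'$ if and only if $Q\approx_{A,C}Q'$ for every database $A\supseteq C$.*

One direction is the next lemma. The other is proved in Section 4.2.

**Lemma 13.** *If $A$ is finite and $t\approx_{A,P}t'$, then $t(A)=t'(A)$.*

*Proof.* We use induction on the type. Atoms, tuples and sets are immediate. For bags, the bijections for the different supports combine into a bijection between all matches, which preserves values by induction. For normalized bags, use (1). ∎

### 4.2 Blow-ups

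Fix a database $A$. Let $\hat A$ be the structure on $A\times\mathbb N$ in which a tuple belongs to a relation exactly when its projection to $A$ does. We regard its elements as atoms, identifying $(a,0)$ with $a$. The sets $\{a\}\times\mathbb N$ are the *fibres*. The *profile* $w(U)\in\mathbb N^A$ of a finite set $U\subseteq\hat A$ counts its elements in each fibre.

A *blow-up* is a finite set $U\subseteq \hat A$ that meets every fibre, viewed as an induced substructure. In particular, $A$ is a blow-up.

Let $P\subseteq \hat A$ be finite. A property holds for *almost all* blow-ups containing $P$ if there is a nonzero polynomial $g\in\mathbb Q[X_a\mid a\in A]$ such that it holds for every blow-up $U\supseteq P$ with $g(w(U))\ne0$. Such blow-ups always exist, because a nonzero polynomial cannot vanish on a translate of $\mathbb N^A$.

Let $G_P$ be the group of permutations of $\hat A$ that preserve each fibre and fix $P$ pointwise. We use three facts.

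**(F1)** A pp-sentence with constants in a blow-up $U$ holds in $U$ if and only if it holds in $\hat A$. Indeed, the inclusion of $U$ is a homomorphism. So is any map that fixes $U$ and sends each other element to an element of $U$ in its fibre. The same equivalence follows for conditions. In particular, for a collection query with constants in $U$, the matches in $U$ are the matches in $\hat A$ whose entries lie in $U$.

**(F2)** Every $\gamma\in G_\emptyset$ is an automorphism of $\hat A$ and preserves profiles. Letting it act on constants and values, we have $(\gamma t)(\gamma U)=\gamma(t(U))$. Likewise, $t\approx_{\hat A,P}t'$ if and only if $\gamma t\approx_{\hat A,\gamma P}\gamma t'$.

**(F3)** Let $t,t'$ have constants in $P$, and let $P'\supseteq P$ be finite. If their values differ on almost all blow-ups containing $P'$, then they differ on almost all blow-ups containing $P$. To see this, multiply the given polynomial by $\prod_a\prod_{0\le j<w_a(P')}(X_a-j)$. If the product is nonzero at $w(U)$ and $U\supseteq P$, then $w(U)\ge w(P')$ in every coordinate. Hence $\gamma U\supseteq P'$ for some $\gamma\in G_P$, and (F2) applies.

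**Lemma 14.** *Let $t,t'$ be queries of the same tame type, with constants in a finite set $P\subseteq\hat A$.*

(a) *If $t\approx_{\hat A,P}t'$, then $t\approx_{U,P}t'$ for every blow-up $U\supseteq P$.*

(b) *Otherwise, $t(U)\neq t'(U)$ for almost all blow-ups $U\supseteq P$.*

*Proof.* Statement (a) follows from (F1) by induction. For sets, the relations defined in $U$ are restrictions of those defined in $\hat A$. For bags and $S\subseteq U\setminus P$, the sets $M_S$ are the same in both structures, so the same bijections work. For normalized bags, existence of a match is a disjunction of pp-sentences.

We prove (b) by induction as well. Atoms and tuples are immediate.

*Sets.* Some tuple $\bar c$ satisfies exactly one of $\mu_t,\mu_{t'}$ in $\hat A$. By (F1), every blow-up containing $P$ and $\bar c$ separates the two queries. Apply (F3).

*Normalized bags.* If exactly one query has a match in $\hat A$, the same holds in every blow-up containing $P$. Otherwise $t\otimes t'\not\approx_{\hat A,P}t'\otimes t$, and we apply the bag case and (1).

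*Bags.* Let $O$ be the disjoint union of the sets of matches of $t$ and $t'$ in $\hat A$. For $o\in O$, let $s_o$ be the corresponding query $t_o$ or $t'_o$, and let $S_o$ be its support. Define
$$o\sim o'\iff s_o\approx_{\hat A,\;P\cup S_o\cup S_{o'}}s_{o'}.$$
Here $o$ and $o'$ may have different supports and may belong to the same query.

*Claim.* There is a nonzero polynomial $g$ such that, for every blow-up $U\supseteq P$ with $g(w(U))\ne0$ and all $o,o'\in O$ with supports in $U$,
$$s_o(U)=s_{o'}(U)\iff o\sim o'.\tag{2}$$

The implication from right to left holds for every $U$, by (a) and Lemma 13. For the other implication, note that $G_P$ acts on $O$, satisfies $s_{\gamma o}=\gamma s_o$, and preserves $\sim$. It has finitely many orbits on $O\times O$. Indeed, an orbit is determined by the two branches, the fibres of their entries, and the equalities among these entries and the elements of $P$.

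Choose a representative $(o,o')$ of each orbit with $o\not\sim o'$. The induction hypothesis gives a nonzero polynomial outside whose zeros $s_o$ and $s_{o'}$ differ on blow-ups containing $P\cup S_o\cup S_{o'}$. The same polynomial serves for $(\gamma o,\gamma o')$: apply it to $\gamma^{-1}U$, which has the same profile as $U$, and use (F2). Let $g$ be the product of these finitely many polynomials. This proves the claim.

Any three matches have their supports in some blow-up to which (2) applies. Therefore $\sim$ is an equivalence relation.

Since $t\not\approx_{\hat A,P}t'$, there is a support for which no bijection between the matches of $t$ and $t'$ respects $\sim$. So there is a $\sim$-class $K$ for which
$$\delta(S)=|K\cap M_S(t)|-|K\cap M_S(t')|$$
is not identically zero. Fix $K$, and choose an inclusion-minimal $S$ with $\delta(S)\neq0$. Choose $o_0\in K$ with support $S$. Put $P'=P\cup S$ and $k=w(P')$.

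For finite $Z\subseteq\hat A\setminus P'$, let
$$c(Z)=\sum_{S'\subseteq S}\delta(S'\cup Z).$$
The group $G_{P'}$ fixes $o_0$, and hence preserves $K$. It acts transitively on the sets $Z$ of any given profile. Thus $c(Z)$ depends only on $m=w(Z)$, and we write it $c_m$. Supports have bounded size, so only finitely many $c_m$ are nonzero. By minimality of $S$, we have $c_0=\delta(S)\ne0$.

Let $U\supseteq P'$ be a blow-up with $g(w(U))\neq0$. By (F1) and (2), the multiplicity of $s_{o_0}(U)$ in $t(U)$, minus its multiplicity in $t'(U)$, equals
$$\sum_{Z\subseteq U\setminus P'}c(Z)=h(w(U)),\qquad\text{where}\quad h=\sum_m c_m\prod_{a\in A}\binom{X_a-k_a}{m_a}.$$
The polynomial $h$ is nonzero, because $h(k)=c_0$. Hence $t(U)\ne t'(U)$ for every blow-up $U\supseteq P'$ with $(gh)(w(U))\ne0$. Fact (F3) completes the proof. ∎

*Proof (of Theorem 12).* Local agreement on all databases implies equivalence by Lemma 13. Conversely, suppose that $Q\not\approx_{A,C}Q'$. Since $A$ is itself a blow-up, Lemma 14(a) gives $Q\not\approx_{\hat A,C}Q'$. By Lemma 14(b), some blow-up containing $C$ separates $Q$ and $Q'$. ∎

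### 4.3 The Algorithm and Its Complexity

Let $n\ge2$ be the total size of $Q$, $Q'$ and their type. We show that a failure of local agreement has a witness of exponential size.

**Lemma 15.** *If $Q\not\approx_{A,C}Q'$, then $Q\not\approx_{B,C}Q'$ for an induced substructure $B\supseteq C$ of $A$ with $2^{O(n^2\log n)}$ elements.*

*Proof.* Consider the comparisons $t\approx_{A,P}t'$ that arise when Definition 10 is unfolded from $Q,Q'$. Each compares instances of subterms of $Q$ and $Q'$, or the two products of such instances. Products do not accumulate, since their members are again instances of original subterms. Thus each collection being compared has at most $n^2$ branches. Each branch binds at most $n$ variables, and its condition has at most $n$ quantified variables.

Only supports of size at most $n$ matter, so $|P\cup S|\le n+n^2\le2n^2$ throughout. On either side of a comparison, there are therefore at most
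$$N=n^2(2n^2)^n$$
pairs $(i,\bar b)$ with entries in $P\cup S$. Call these the *candidates*.

For each failing comparison, we construct a set $W\supseteq P$ such that it also fails in *every* induced substructure containing $W$. We use the following observation. A false pp-sentence stays false in induced substructures, and a true one stays true as long as a choice of witnesses is retained. Hence the truth value of a condition at a given tuple can be preserved by retaining at most $n$ further elements.

- For atoms, take $W=P$. For tuples, use a failing component.
- For sets, retain a tuple belonging to exactly one value, together with witnesses for its membership.
- For normalized bags, if exactly one side has a match, retain that match and its witnesses. Otherwise use the failing comparison of the products.
- For bags, retain a support $S$ for which no suitable bijection exists. Preserve the truth value of the condition of every candidate, so that $M_S(t)$ and $M_S(t')$ do not change. For each pair $(o,o')\in M_S(t)\times M_S(t')$ with $t_o\not\approx_{A,P\cup S}t'_{o'}$, retain the set given by induction. In the substructure, the bipartite graph of locally agreeing pairs can only lose edges, so it still has no perfect matching.

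If $F(j)$ bounds $|W\setminus P|$ for types of height at most $j$, we may take
$$F(0)=0,\qquad F(j+1)=n+2nN+N^2F(j).$$
Thus $F(n)=2^{O(n^2\log n)}$. Let $B$ be induced by the final set $W$, adding one element if it is empty. ∎

*Proof (of Theorem 4, statement 2).* By Theorem 12 and Lemma 15, the following nondeterministic algorithm recognizes inequivalence.

1. Guess a database $B\supseteq C$ within the bound of Lemma 15, over the relations that occur in the queries.
2. Evaluate $Q\approx_{B,C}Q'$ according to Definition 10, and accept if it fails.

Arities are at most $n$, so $B$ has a description of size $2^{n^{O(1)}}$. All formulas can be evaluated by exhaustive search in time $2^{n^{O(1)}}$. A bag comparison considers at most $(|B|+1)^n$ supports. For each, it makes at most $N^2$ recursive calls and one perfect-matching test. The recursion has depth $O(n)$, so the total time is $2^{n^{O(1)}}$. ∎

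## 5 Outer Joins under Bag Semantics

A cell that may be null behaves like a set with at most one member. This lets us apply Theorem 4 to a flat fragment of SQL.

A *table* is a finite bag of rows whose cells are atoms or NULL. An *outer-join expression* is built from input tables using

- selection by an equality between two columns, or between a column and an atom;
- duplicate-preserving projection, product, and UNION ALL;
- left, right and full outer joins, on a conjunction of equalities that each compare a left column with a right column.

As in SQL, an equality involving NULL is never satisfied. Two expressions are equivalent if they always return the same bag of rows.

**Corollary 16.** *Equivalence of outer-join expressions is decidable.*

*Proof.* For each input table and each set $W$ of its columns, introduce a relation $R_W$ of arity $1+|W|$. The row with atoms $\bar b$ on $W$ and NULL elsewhere is given multiplicity $|\{i\mid R_W(i,\bar b)\}|$. Every database represents a family of tables in this way, and every family is represented.

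First, for each expression $e$ and set $W$ of its columns, we construct a disjunction of pp-formulas $e_W$. It defines the set of projections on $W$ of those rows of $e$ that have no NULL in $W$.

- For an input table, take the disjunction of the projections of $R_{W'}$ over all $W'\supseteq W$.
- Projection, product and union use the operand's formula, a conjunction, and a disjunction, respectively.
- For a selection on columns $V$ of $e^1$, conjoin its equality with $e^1_{W\cup V}$ and quantify the columns outside $W$. Together with product, this also handles inner joins.
- For a left outer join of $e^1$ and $e^2$, use $e^1_W$ if $W$ contains only left columns. Otherwise use the formula for the inner join, since every padded row has a NULL in $W$.
- Right outer joins are symmetric. For a full outer join, take the disjunction of the left and right formulas.

Next we translate $e$ into a query of the tame type $\mathsf{bag}([\mathsf{set}(\mathsf D),\dots,\mathsf{set}(\mathsf D)])$. In each branch, a cell is either the singleton of a bound variable or the empty set term, which represents NULL.

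An input table has one branch per relation $R_W$, binding all its arguments. Projection removes cells, product pairs branches, and union concatenates them. Selection deletes the branches in which a compared cell is NULL and adds its equality to the others.

For a left outer join, take the branches of the inner join, and add a copy of each branch of $e^1$ padded with NULL cells. If a join cell of that copy is NULL, keep its condition. Otherwise conjoin the assertion that no tuple of $e^2_W$ satisfies the join equalities, where $W$ is the set of right join columns. This assertion is a negated disjunction of pp-formulas, so it is a condition. Right outer joins are symmetric, and full outer joins add both kinds of padded branches.

The translation preserves the multiplicity of every row. Theorem 4 now applies. ∎

## 6 Conclusion

We have determined for which output types equivalence of nested conjunctive queries is decidable when inner collections may be empty. It is undecidable as soon as a collection occurs inside a set, which settles the problem for COQL. For every other type, equivalence reduces to local agreement on databases of exponential size.

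Two questions remain open. The first is the exact complexity for tame types, which lies between the NP-hardness inherited from flat queries [3] and our coNEXPTIME bound. The second is the question of Gyssens, Paredaens and Van Gucht [13] on sequences of nest and unnest operations, partially answered in [14]. Appendix A proves undecidability when selection, projection and product are available, but that proof does not apply to sequences of nest and unnest alone.

## A Grouping by Set-Valued Attributes

The queries of Definition 1 compare only atoms. We show here that if rows may be grouped by sets, then forbidding empty sets no longer gives decidability.

For a relation $r$ with columns partitioned into $X$ and $Y$, the *nest* operation is
$$\nu_X(r)=\big\{(y,\{x\mid(x,y)\in r\})\ \big|\ y\in\pi_Y(r)\big\}.$$
We consider expressions over flat inputs, under set semantics, built from nest, projection, product, renaming, and equality selection on atomic columns and constants. They never place an empty set inside a row.

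Flat conjunctive queries $V_1,\dots,V_k$ *determine* $V_0$ if any two databases that agree on $V_1,\dots,V_k$ also agree on $V_0$.

**Theorem 17 (Gogacz and Marcinkowski [11]).** *Determinacy of conjunctive queries over finite databases is undecidable.*

**Proposition 18.** *Equivalence of the above expressions is undecidable, already when they return sets of sets of atoms.*

*Proof.* Given $V_0,\dots,V_k$, add two columns $c,z$ to every input relation. A database over the new schema is a family of databases $A_{c,z}$ over the old one. Put
$$s_i(c)=\{(z,\bar x)\mid\bar x\in V_i(A_{c,z})\}.$$
Let $J$ be the set of those $c$ for which $s_0(c),\dots,s_k(c)$ are all nonempty. The relation $\{(c,z,\bar x)\mid c\in J,\ (z,\bar x)\in s_i(c)\}$ is defined by a conjunctive query. Nesting its columns $z,\bar x$ gives $N_i=\{(c,s_i(c))\mid c\in J\}$.

Let $e$ join $N_1,\dots,N_k$ on $c$, nest the column $c$, and project onto the new column. Define $e'$ in the same way from $N_0,\dots,N_k$. Then $e$ returns the partition of $J$ by the values of $s_1,\dots,s_k$, and $e'$ returns its partition by the values of $s_0,\dots,s_k$.

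If determinacy holds, applying it separately for each $z$ shows that these partitions coincide.

If it fails on databases $A,A'$, choose a database $F$ on which all $V_i$ are nonempty, such as the union of their canonical databases. Set $A_{1,1}=A$, $A_{2,1}=A'$ and $A_{1,2}=A_{2,2}=F$, with no facts at other indices. Then $J=\{1,2\}$. The expression $e$ returns $\{\{1,2\}\}$, whereas $e'$ returns $\{\{1\},\{2\}\}$. Thus $e\equiv e'$ if and only if determinacy holds, and Theorem 17 applies. ∎
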